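\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\sd}{\mathsf{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\essinf}{ess\,inf}
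\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{An optimal size condition for the integrated Varadhan asymptotics\\ of perturbed strong local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hino and Matsuura gave conditions under which the integrated Varadhan asymptotics of a strong local Dirichlet form survive a non-symmetric perturbation of lower order. We show that the lower estimate needs nothing beyond local integrability of the coefficients. We prove the upper estimate without the sector condition and under a weaker energy--entropy inequality for the drift. For shear drifts over an arbitrary base space, this inequality is also necessary. On $\R^n$, $n\ge3$, the critical integrability exponent of the drift turns out to be $n-1$, below the scaling exponent $n$.
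\end{abstract}

\tableofcontents

\section{Introduction}
Consider a strong local symmetric Dirichlet form $(\cE^0,\D)$ over a $\sigma$-finite measure space $(E,\cB,\mu)$, with semigroup $\{T^0_t\}_{t>0}$ and intrinsic distance $\sd$. Building on \cite{R,HR}, Ariyoshi and Hino \cite{AH} proved that
\begin{equation}\label{eq:AH}
\lim_{t\to0}t\log\int_A T^0_t\bone_B\,d\mu=-\frac{\sd(A,B)^2}{2}
\end{equation}
for all sets $A,B$ of positive finite measure. This is the set-to-set counterpart of the heat kernel asymptotics of Varadhan \cite{V} and Norris \cite{N}.

Our subject is the stability of \eqref{eq:AH} when $\cE^0(f,g)=\frac12\int_E(Df,Dg)_H\,d\mu$ is replaced by
\begin{equation}\label{eq:E}
\cE(f,g)=\cE^0(f,g)+\int_E\bigl\{(b,Df)_H\,g+(c,Dg)_H\,f+Vfg\bigr\}\,d\mu .
\end{equation}
Writing $P_t(A,B)$ for the corresponding integral of the perturbed semigroup, we ask when
\begin{equation}\label{eq:limit}
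\lim_{t\to0}t\log P_t(A,B)=-\frac{\sd(A,B)^2}{2}.
\end{equation}
Hino and Matsuura \cite[Theorem~2.12]{HM} proved \eqref{eq:limit} under three hypotheses besides local integrability. Their condition (A.2) makes $\cE$ a closed sectorial form on $\D$. Their condition (B.1) bounds the divergence of $b-c$. Their condition (B.2$'$) requires that $\psi=|b-c|_H$ satisfy
\begin{equation}\label{eq:HM}
\int_E\psi f^2\,d\mu\le\eps\cE^0(f)+\lambda_\eps+C\Bigl(\int_E f^2\log^+f^2\,d\mu\Bigr)^{1/2},\qquad \eps>0,\ \|f\|_2=1,
\end{equation}
with $\eps\lambda_\eps\to0$ as $\eps\to0$. Their lower estimate is conditional on the upper one.

On $\R^n$, the theorem of \cite{HM} covers drifts in $L^n+L^\infty$. Pointwise asymptotics for Brownian motion with a Kato class drift are due to Chen, Fang and Zhang \cite{CFZ}. Recently, Feng and Zhao \cite{FZ} studied divergence-free drifts. They obtained the pointwise lower estimate under a sector condition, the full formula for a class containing $L^{n,\infty}$, and a time-dependent counterexample.

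How large may $b-c$ be? The following heuristic suggests an answer. A displacement of order one in time $t$ has probability $e^{-O(1/t)}$. At that cost, the process can be kept for a time $t$ in any distribution $f^2\mu$ with $t\cE^0(f)+\int f^2|\log f^2|\,d\mu=O(1/t)$. Meanwhile the drift carries it over a distance up to $t\int|b-c|_Hf^2\,d\mu$. This distance is negligible if, for every $\eps>0$,
\begin{equation}\label{eq:new}
\int_E|b-c|_Hf^2\,d\mu\le\eps\Bigl(\cE^0(f)^{1/2}+\int_Ef^2|\log f^2|\,d\mu\Bigr)+C_\eps,\qquad\|f\|_2=1 .
\end{equation}
Here the entropy appears to the first power, whereas \eqref{eq:HM} allows only its square root. We prove the following results.
\begin{itemize}
\item The lower estimate in \eqref{eq:limit} holds whenever $|b|_H^2$, $|c|_H^2$ and $V$ are locally integrable (Theorem~\ref{th:lower}).
\item Formula \eqref{eq:limit} holds under \eqref{eq:new} and a condition (C) that is weaker than (A.2) and does not include the sector condition (Theorem~\ref{th:main}). In particular, (B.1) can be deleted from the theorems of \cite{HM}.
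\item Inequality \eqref{eq:new} is optimal. For any base space $E$ and any locally square integrable $W\ge0$, the drift $W\partial_x$ on $E\times\R$ obeys \eqref{eq:limit} for all sets bounded in $x$ if and only if $W$ satisfies \eqref{eq:new} (Theorem~\ref{th:shear}).
\item On $\R^n$, $n\ge3$, with a measurable uniformly elliptic principal part, \eqref{eq:limit} holds under (C) if $|b-c|\in L^{n-1}+L^\infty$. For bounded sets $L^{n-1}_{\rm loc}$ is enough, and no smaller exponent is (Theorem~\ref{th:euclid}).
\end{itemize}
The last class strictly contains $L^{n,\infty}$. In $\R^3$, for instance, the result applies to every square integrable divergence-free field. All our statements concern the integrated formula with time-independent measurable coefficients. We do not treat the pointwise formula, or the distributional and time-dependent drifts of \cite{CFZ,FZ}.

We now describe the proofs. We exhaust $E$ by sets on which the perturbation is infinitesimally form bounded, and work with the semigroups killed outside these sets. The upper estimate combines Davies' exponential weights \cite{D} with an exponent that moves towards $2$ as time increases, an idea taken from \cite{HM}. We move the exponent at a speed of order $1/t$, from above for large values of the solution and from below for small values. This produces the whole entropy term in \eqref{eq:new}, and a barrier argument finishes the proof.

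For the lower estimate, we join $\cE^0$ to $\cE$ by a holomorphic family of forms, corresponding to the complex powers of the Girsanov density. The three-lines theorem then reduces the claim to \eqref{eq:AH}. This is an analytic version of the H\"older argument in the introduction of \cite{HM}, used in the opposite direction. For the necessity of \eqref{eq:new}, we turn \eqref{eq:limit} into uniform bounds on exponential moments of the displacement, and apply the spectral theorem.

Section~2 contains the definitions and the statements. The upper and lower estimates are proved in Sections~3 and~4, and the two sharp results in Section~5. Section~6 supplies the proofs of two auxiliary propositions and some examples.

\section{Framework}
The setting is that of \cite{HM}. Let $(E,\cB,\mu)$ be $\sigma$-finite, and put $\cB_0=\{A\in\cB\mid0<\mu(A)<\infty\}$. Relations between functions or sets are understood up to null sets. Fix a real separable Hilbert space $H$ and a closed, densely defined operator $D$ from $L^2(\mu)$ to $L^2(\mu;H)$, with domain $\D$. We require the chain rule: if $f=(f_1,\dots,f_m)\in\D^m$, and $\phi\in C^1(\R^m)$ has bounded gradient and vanishes at $0$, then $\phi(f)\in\D$ and $D\phi(f)=\sum_j\partial_j\phi(f)Df_j$.

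Then $\cE^0(f,g)=\frac12\int_E(Df,Dg)_H\,d\mu$ is a strong local Dirichlet form. We write $(f,g)_\mu=\int_Efg\,d\mu$, $\cE^0_l=\cE^0+l(\cdot,\cdot)_\mu$ and $\cE^0_l(f)=\cE^0_l(f,f)$, and give $\D$ the norm $\cE_1^0(\cdot)^{1/2}$. The following standard facts are used freely (see \cite[Chapter~I]{BH} and \cite[Proposition~2.1]{HM}). The function $Df$ vanishes on each level set of $f$. The chain rule extends to Lipschitz, piecewise $C^1$ functions of one variable. The lattice operations are continuous in $\D$.

For $F\in\cB$, let $\D_F$ consist of the elements of $\D$ that vanish off $F$, and let $\D_{F,b}=\D_F\cap L^\infty(\mu)$. By $\sigma$-finiteness, some $h\in\D_{F,b}$ has a maximal set $F^\circ=\{h\ne0\}$. Since $h\D_{E,b}\subset\D_F$, the closure of $\D_F=\D_{F^\circ}$ in $L^2(\mu)$ is $L^2(F^\circ,\mu)$.

\begin{defn}[\cite{AH,HM}]
A \emph{nest} is an increasing sequence $\{E_k\}$ in $\cB$ such that $\bigcup_k\D_{E_k}$ is dense in $\D$ and, for each $k$, some element of $\D$ equals $1$ on $E_k$. Let $\D_0$ be the set of bounded functions $w$ that agree on each set of some nest with an element of $\D$, so that $Dw$ is defined, and that satisfy $|Dw|_H\le1$. For $A,B\in\cB_0$, put
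\[
\sd(A,B)=\sup_{w\in\D_0}\Bigl(\essinf_Aw-\esssup_Bw\Bigr).
\]
\end{defn}
With this definition, \eqref{eq:AH} holds for all $A,B\in\cB_0$, by the main theorem of \cite{AH}. We say that $w\in\D_0$ \emph{separates $A$ from $B$ by $N$} if $0\le w\le N$, $w=0$ on $B$, and $w=N$ on $A$. Such a function exists if $N=0$ or $0<N<\sd(A,B)$.

\begin{lemma}\label{lem:mult}
If $w\in\D_0$ and $f\in\D$, then $wf\in\D$ and $D(wf)=wDf+fDw$. Conversely, let $w$ be bounded, and suppose that $wf\in\D$ and $|D(wf)|_H\le|f|+M|Df|_H$ for all $f$ in a dense subspace of $\D$, with a constant $M$. Then $w\in\D_0$.
\end{lemma}
\begin{proof}
The product rule holds for bounded $f$ vanishing off a set of the nest of $w$, and extends to $\D$ because $D$ is closed. The inequality in the converse extends to $\D$ for the same reason. Apply it to a function $f$ that equals $1$ on a given set of a nest.
\end{proof}

Let $b,c\colon E\to H$ and $V\colon E\to\R$ be measurable, and put $\Theta=|b|_H^2+|c|_H^2+|V|$. Our only standing assumption is condition (A.1) of \cite{HM}.
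\begin{assumption}\label{as:1}
There is a nest $\{E_k\}$ such that $\Theta$ is integrable on each $E_k$.
\end{assumption}
Formula \eqref{eq:E} then defines $\cE$ on $\cC=\bigcup_k\D_{E_k,b}$. The following further condition is imposed throughout \cite{HM}. We use it only for comparison.
\begin{itemize}
\item[(A.2)] There are $\eta\in[0,1)$ and $\theta,\omega,l\ge0$ such that, for $f,g\in\cC$,
\[
\cE(f,f)\ge(1-\eta)\cE^0(f)-\theta\|f\|_2^2,\qquad|\cE(f,g)-\cE^0(f,g)|\le\omega\,\cE^0_l(f)^{1/2}\cE^0_l(g)^{1/2}.
\]
\end{itemize}
Under (A.2), $\cE$ extends to $\D$ and generates a semigroup $\{T_t\}$. In general we use the minimal solution, in the spirit of Sobol and Vogt \cite{SV}. Call $F\in\cB$ \emph{tame} if for every $\eps>0$ there is $C$ such that
\begin{equation}\label{eq:tame}
\int_E\Theta f^2\,d\mu\le\eps\cE^0(f)+C\|f\|_2^2,\qquad f\in\D_F .
\end{equation}
In this case \eqref{eq:E} is a closed sectorial form on $\D_F$. It generates an analytic semigroup $\{T^F_t\}$ on $L^2(F^\circ,\mu)$, which we extend by zero on the orthogonal complement. Define
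\[
P_t(A,B)=\sup_{F\text{ tame}}\int_AT^F_t\bone_B\,d\mu\in[0,\infty],\qquad A,B\in\cB_0 .
\]
The next proposition, proved in Section~6, shows that this extends the definition in \cite{HM}.

\begin{prop}\label{prop:tame}
\begin{enumerate}
\item There is a nest of tame sets $F_k=F_k^\circ\subset E_k$.
\item The operators $T_t^F$ preserve positivity and increase with $F$. For every nest $\{F_k\}$ of tame sets, $\int_AT^{F_k}_t\bone_B\,d\mu$ increases to $P_t(A,B)$.
\item Under {\rm(A.2)}, $P_t(A,B)=\int_AT_t\bone_B\,d\mu$.
\end{enumerate}
\end{prop}

To state the upper estimate, put
\[
\cH(f)=\int_Ef^2\,\bigl|\log(f^2/\|f\|_2^2)\bigr|\,d\mu,\qquad\cH(0)=0,
\]
and consider the following condition.
\begin{itemize}
\item[(C)] There are $\eta\in[0,1)$ and $\kappa\ge0$ such that, for $f\in\cC$,
\begin{align}
\cE(f,f)&\ge(1-\eta)\cE^0(f)-\kappa\bigl(\|f\|_2^2+\cH(f)\bigr),\label{eq:C1}\\
\Bigl|\int_E(b-c,Df)_Hf\,d\mu\Bigr|&\le\kappa\bigl(\cE^0(f)+\|f\|_2^2+\cH(f)\bigr).\label{eq:C2}
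\end{align}
\end{itemize}
This condition involves $b$ and $c$ only through their divergences. It holds trivially if both divergences vanish and $V\ge0$.

\begin{defn}
Let $\psi$ be integrable on each $E_k$. We denote by $\gamma(\psi)\in[0,\infty]$ the infimum of the numbers $\gamma\ge0$ with the following property: for every $\eps>0$ there is $C\ge0$ such that
\begin{equation}\label{eq:gamma}
\int_E\psi f^2\,d\mu\le\gamma\,\cE^0(f)^{1/2}\|f\|_2+\eps\cH(f)+C\|f\|_2^2,\qquad f\in\cC .
\end{equation}
\end{defn}
Thus \eqref{eq:new} says that $\gamma(|b-c|_H)=0$. The functional $\gamma$ is monotone and subadditive, and it vanishes on $L^\infty(\mu)$.

The function $\mathsf h(y)=y(1+|\log y|)$ is non-decreasing on $[0,\infty)$. Hence dominated convergence gives $\cH(f_n)\to\cH(f)$ whenever $0\le f_n\le f$, $f_n\to f$ a.e., and $\cH(f)<\infty$. For $\psi\ge0$, Fatou's lemma therefore extends \eqref{eq:gamma} to all $f\in\D$, and $\gamma(\psi)$ does not depend on the nest.

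\begin{theorem}[upper estimate]\label{th:upper}
Suppose {\rm(C)}. Let $A,B\in\cB_0$, and let $w\in\D_0$ separate $A$ from $B$ by $N\ge0$. If $\gamma=\gamma((b-c,Dw)_H)$ is finite, then
\[
\varlimsup_{t\to0}t\log P_t(A,B)\le-\frac{N^2}{2+\gamma^2/(1-\eta)} .
\]
\end{theorem}

\begin{theorem}[lower estimate]\label{th:lower}
Under Assumption~\ref{as:1} alone, for all $A,B\in\cB_0$,
\[
\varliminf_{t\to0}t\log P_t(A,B)\ge-\frac{\sd(A,B)^2}2 .
\]
\end{theorem}

Together they give our main result.

\begin{theorem}\label{th:main}
If {\rm(C)} holds and $\gamma(|b-c|_H)=0$, then \eqref{eq:limit} holds for all $A,B\in\cB_0$.
\end{theorem}
\begin{proof}
We have $(b-c,Dw)_H\le|b-c|_H$ for every $w\in\D_0$, so Theorem~\ref{th:upper} applies with $\gamma=0$. Let $N$ tend to $\sd(A,B)$, and use Theorem~\ref{th:lower}.
\end{proof}

The next theorem shows that no weaker condition on the size of $b-c$ would do. Let $W\ge0$ be square integrable on each set of a nest of $E$. On $\tilde E=E\times\R$, take
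\[
\tilde\mu=\mu\otimes dx,\qquad\tilde\D=L^2(\R;\D)\cap H^1(\R;L^2(\mu)),\qquad\tilde Df=(Df,\partial_xf)\in H\oplus\R .
\]
The \emph{shear with profile $W$} is the perturbation $b=(0,W)$, $c=0$, $V=0$ on $\tilde E$. It satisfies Assumption~\ref{as:1}. It also satisfies (C) with $\eta=\kappa=0$, because $\int_\R f\partial_xf\,dx=0$.

\begin{theorem}\label{th:shear}
For the shear with profile $W$, the following are equivalent.
\begin{enumerate}
\item $\gamma(W)=0$ on $E$.
\item Formula \eqref{eq:limit} holds for every $L>0$ and all $A,B\subset E\times[-L,L]$ of positive finite measure.
\end{enumerate}
\end{theorem}

On a particular space, one can gain more by choosing $w$ in Theorem~\ref{th:upper} to be flat where the drift is large.

\begin{theorem}\label{th:euclid}
Let $E=\R^n$ with $n\ge3$, $\mu=dx$, $\D=H^1(\R^n)$ and $D=\Sigma(x)\nabla$, where the measurable matrix field $\Sigma$ and its inverse are bounded.
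\begin{enumerate}
\item Suppose {\rm(C)}. If $|b-c|\in L^{n-1}+L^\infty$, then \eqref{eq:limit} holds for all $A,B\in\cB_0$. If $|b-c|\in L^{n-1}_{\rm loc}(\R^n)$, then it holds for all bounded $A,B\in\cB_0$.
\item Let $\Sigma=I$, $c=0$, $V=0$ and $b(x)=\beta(x_1^2+\dots+x_{n-1}^2)^{-1/2}e_n$ with any $\beta>0$. Then {\rm(C)} holds and $|b|\in L^p_{\rm loc}(\R^n)$ for all $p<n-1$, but \eqref{eq:limit} fails for some bounded $A,B\in\cB_0$. If $n\ge4$, then {\rm(A.2)} holds as well.
\end{enumerate}
\end{theorem}

Finally, we compare our hypotheses with those of \cite{HM}. The proof is in Section~6.

\begin{prop}\label{prop:compare}
\begin{enumerate}
\item Suppose {\rm(A.2)}. Then $|\int_E(b-c,Df)_Hf\,d\mu|\le2\omega\cE^0_l(f)$ for $f\in\cC$, so {\rm(C)} holds with the same $\eta$. Moreover, $\gamma((b-c,Dw)_H)\le\sqrt2\,\omega$ for all $w\in\D_0$.
\item If $\psi$ satisfies \eqref{eq:HM} on $\cC$ with $\eps\lambda_\eps\to0$, then $\gamma(\psi)=0$.
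\item If for every $\lambda>0$ there is $K$ with $\int_{\{\psi>K\}}e^{\lambda\psi}\,d\mu<\infty$, then $\gamma(\psi)=0$.
\end{enumerate}
\end{prop}

\begin{rem}
\begin{enumerate}
\item The first inequality in Proposition~\ref{prop:compare}(i) is condition (B.1) of \cite{HM}. Their condition (B.2)$_{A,B}$ is \eqref{eq:HM} for $\psi=(b-c,Dw)_H$, with one particular $w$ that separates $A$ from $B$ by $\sd(A,B)$. Hence Theorems~\ref{th:upper}, \ref{th:lower} and~\ref{th:main} contain Theorems~2.10, 2.11 and~2.12 of \cite{HM}, respectively.
\item Under (A.2) alone, all limit points of $t\log P_t(A,B)$ lie between $-\sd(A,B)^2/2$ and $-\sd(A,B)^2/\{2+2\omega^2/(1-\eta)\}$. By Theorem~\ref{th:euclid}(ii), (A.2) does not imply \eqref{eq:limit}.
\end{enumerate}
\end{rem}

\section{Proof of Theorem~\ref{th:upper}}
Let $F$ be one of the sets in Proposition~\ref{prop:tame}(i), so that $\mu(F)<\infty$. Put $u_s=T^F_s\bone_B$ and $u_0=\bone_{B\cap F}$. We must bound $\int_Au_t\,d\mu$ independently of $F$.

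\subsection{Preliminary estimates}
For a truncation level $R\ge1$ and $x\ge0$, define
\[
\ell(x)=|\log x|\wedge R,\qquad\rho_r(x)=xe^{r\ell(x)},\qquad\Phi(r,x)=2\int_0^x\rho_{2r}(y)\,dy .
\]
We always take $0\le r\le1/3$. The functions $\rho_r$ and $\rho_{2r}$ are strictly increasing, Lipschitz and piecewise $C^1$. The functional $(r,v)\mapsto\int_E\Phi(r,|v|)\,d\mu$ is $C^1$ on $[0,1/3]\times L^2(\mu)$, and $\Phi(0,x)=x^2$.

\begin{lemma}\label{lem:Phi}
We have $\frac12\rho_r(x)^2\le\Phi(r,x)\le2\rho_r(x)^2$ and $\partial_r\Phi(r,x)\ge\rho_r(x)^2(\ell(x)-1)$.
\end{lemma}
\begin{proof}
For $0<z\le1$ we have $|\ell(xz)-\ell(x)|\le-\log z$, so $e(z)=e^{2r(\ell(xz)-\ell(x))}$ lies in $[z,1/z]$. The first claim follows from $\Phi(r,x)=2\rho_r(x)^2\int_0^1ze(z)\,dz$. For the second,
\[
\frac{\partial_r\Phi(r,x)}{\rho_r(x)^2}=4\int_0^1z\,\ell(xz)e(z)\,dz\ge4\int_0^1z^2(\ell(x)+\log z)\,dz=\frac43\ell(x)-\frac49 .\qedhere
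\]
\end{proof}

\begin{lemma}\label{lem:id}
Let $0\le v\in\D_F$, $\alpha\ge0$, $f=\rho_r(v)$ and $g=\rho_{2r}(v)$. Let $\tau$ equal $r/(1+r)$ on $\{1<v<e^R\}$, $-r/(1-r)$ on $\{e^{-R}<v<1\}$, and $0$ elsewhere. Then
\[
-\cE(e^{-\alpha w}v,e^{\alpha w}g)=I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=-\cE(f,f),&I_2&=\frac12\int_E|\tau Df+\alpha fDw|_H^2\,d\mu,\\
I_3&=\int_E\tau\,(b-c,Df)_Hf\,d\mu,&I_4&=\alpha\int_E(b-c,Dw)_Hf^2\,d\mu .
\end{align*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mult}, multiplication by $e^{\pm\alpha w}$ preserves $\D_F$, and the integrand of $\cE(e^{-\alpha w}v,e^{\alpha w}g)$ is
\[
\tfrac12(Dv-\alpha vDw,Dg+\alpha gDw)_H+(b,Dv-\alpha vDw)_H\,g+(c,Dg+\alpha gDw)_H\,v+Vvg .
\]
Now substitute $vg=f^2$ and the following consequences of the chain rule:
\[
gDv=(1-\tau)fDf,\qquad vDg=(1+\tau)fDf,\qquad(Dv,Dg)_H=(1-\tau^2)|Df|_H^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Lp}
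We have $\sup_{0\le s\le1}\|u_s\|_{8/3}<\infty$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:id} with $v=u_s$, $\alpha=0$ and $r=1/3$. Then $|\tau|\le1/2$, so $I_2\le\cE^0(f)/4$. By \eqref{eq:tame}, the terms containing $b$, $c$ and $V$ add up to at most $\cE^0(f)/2+C\|f\|_2^2$, with $C$ independent of $R$. Therefore
\[
\frac d{ds}\int_E\Phi(1/3,u_s)\,d\mu=-2\cE(u_s,g)\le2C\|f\|_2^2\le4C\int_E\Phi(1/3,u_s)\,d\mu .
\]
It follows that $\|\rho_{1/3}(u_s)\|_2^2\le4e^{4Cs}\mu(B)$. Let $R\to\infty$.
\end{proof}

\subsection{A differential inequality at the barrier}
Fix $\delta\in(0,1/4]$ so small that $a:=1-\eta-(5+8\kappa)\delta>0$. Put
\[
\Gamma=1+\delta+\frac{(\gamma+\delta)^2}{2a},\qquad\eps=\frac{\delta}{12(N+1)} .
\]
Choose $C_1\ge0$ such that \eqref{eq:gamma} holds for $\psi=(b-c,Dw)_H$ with the constants $\gamma+\delta$, $\eps$ and $C_1$. By truncation and tameness, this inequality, \eqref{eq:C1} and \eqref{eq:C2} hold for all nonnegative $f\in\D_F$ with $\cH(f)<\infty$.

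Let $0<t\le\delta/(12(3\kappa+1))$, and set
\[
\alpha=\frac N{\Gamma t},\qquad\lambda=\frac{\Gamma\alpha^2}2+C_1\alpha+\frac2t,\qquad M=1+2\mu(B).
\]
None of these constants depends on $F$ or $R$, and
\begin{equation}\label{eq:small}
3\kappa+\alpha\eps\le\frac\delta{6t}.
\end{equation}
For $s\in[0,t]$, define
\[
v_s=M^{-1}e^{\alpha w-\lambda s}u_s,\qquad r(s)=\delta\Bigl(1-\frac st\Bigr),\qquad\sigma(s)=\int_E\Phi(r(s),v_s)\,d\mu .
\]
Since $w$ is bounded and $\mu(F)<\infty$, Lemma~\ref{lem:Lp} allows us to fix $R$ so large that
\begin{equation}\label{eq:R}
\int_E\bigl(v_s^{3/2}\vee v_s^{5/2}\bigr)(|\log v_s|-R)^+\,d\mu\le1,\qquad s\in[0,t].
\end{equation}

\begin{lemma}\label{lem:barrier}
If $s\in(0,t]$ and $\sigma(s)=1$, then $\sigma'(s)<0$.
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{lem:id} with $v=v_s$ and $r=r(s)$, and put $L=\int_Ef^2\ell(v)\,d\mu$. Lemma~\ref{lem:Phi} gives $1/2\le\|f\|_2^2\le2$ and $\int_E\partial_r\Phi(r,v)\,d\mu\ge L-2$. Hence
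\begin{equation}\label{eq:deriv}
\tfrac12\sigma'(s)\le I_1+I_2+I_3+I_4-\lambda\|f\|_2^2-\frac\delta{2t}(L-2).
\end{equation}
We have $|\log f^2|\le3|\log v|$ and $f^2\le v^{3/2}\vee v^{5/2}$, so \eqref{eq:R} yields $\int_Ef^2|\log f^2|\,d\mu\le3L+3$. Consequently, every function $\hat f$ with $0\le\hat f\le f$ satisfies
\begin{equation}\label{eq:Lambda}
\|\hat f\|_2^2+\cH(\hat f)\le\int_E\mathsf h(f^2)\,d\mu+\mathsf h(\|f\|_2^2)\le3L+9=:\Lambda .
\end{equation}
From \eqref{eq:C1} and $|\tau|\le2\delta$,
\[
I_1\le-(1-\eta)\cE^0(f)+\kappa\Lambda,\qquad I_2\le5\delta\,\cE^0(f)+\frac{1+\delta}2\alpha^2\|f\|_2^2 .
\]
The function $\tau$ is constant on each of two sets of the form $\{p<f<q\}$ and vanishes elsewhere. Moreover,
\[
\bone_{\{p<f<q\}}fDf=(f\wedge q)D(f\wedge q)-(f\wedge p)D(f\wedge p).
\]
Applying \eqref{eq:C2} and \eqref{eq:Lambda} to the four truncations, we get
\[
I_3\le8\delta\kappa\bigl(\cE^0(f)+\Lambda\bigr).
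\]
Finally, the choice of $C_1$ and the inequality $xy\le ax^2+y^2/(4a)$ give
\[
I_4\le a\,\cE^0(f)+\Bigl(\frac{(\gamma+\delta)^2\alpha^2}{4a}+C_1\alpha\Bigr)\|f\|_2^2+\alpha\eps\Lambda .
\]
When these four bounds are inserted in \eqref{eq:deriv}, the terms with $\cE^0(f)$ cancel. In view of \eqref{eq:small},
\[
\tfrac12\sigma'(s)\le-\frac2t\|f\|_2^2+\frac\delta{6t}(3L+9)-\frac\delta{2t}(L-2)\le-\frac1t+\frac{5\delta}{2t}<0 .\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
Since $v_0\le M^{-1}\bone_B$, we have $\sigma(0)\le2\mu(B)M^{-2+2\delta}<1$. By Lemma~\ref{lem:barrier}, there is no first time at which $\sigma$ reaches $1$. Thus $\|v_t\|_2^2=\sigma(t)<1$. As $w=N$ on $A$,
\[
\int_Au_t\,d\mu\le M\mu(A)^{1/2}e^{\lambda t-\alpha N}\le M\mu(A)^{1/2}e^{C_1N+2}\exp\Bigl(-\frac{N^2}{2\Gamma t}\Bigr).
\]
The right-hand side does not depend on $F$, so it bounds $P_t(A,B)$ by Proposition~\ref{prop:tame}(ii). Let $t\to0$ and then $\delta\to0$. Since $2\Gamma\to2+\gamma^2/(1-\eta)$, Theorem~\ref{th:upper} follows.

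\section{Proof of Theorem~\ref{th:lower}}
\subsection{Interpolation on a tame set}
Let $F=F^\circ$ be tame. The restriction of $D$ to $\D_F$ satisfies the hypotheses of Section~2 on the measure space $F$. Denote the resulting intrinsic distance by $\sd_F$.

Extend $(\cdot,\cdot)_H$ and $\cE^0$ complex bilinearly. For $z\in\C$, define a form on the complexification of $\D_F$ by
\[
\cE^{(z)}(f,g)=\cE^0(f,\bar g)+z\int_E\bigl\{(b,Df)_H\bar g+(c,D\bar g)_Hf+Vf\bar g\bigr\}d\mu+\frac{z-z^2}2\int_E|b-c|_H^2f\bar g\,d\mu .
\]
By \eqref{eq:tame}, these forms are closed and sectorial, and they depend holomorphically on $z$. Their semigroups $T^{(z)}_t$ are therefore entire in $z$ \cite[Theorems~VII.4.2 and IX.2.6]{K}. They preserve positivity for real $z$, by Proposition~\ref{prop:tame}(ii), and $T^{(1)}_t=T^F_t$.

\begin{lemma}\label{lem:dom}
We have $|T^{(z)}_tf|\le T^{(\Re z)}_t|f|$ for all $f\in L^2(F,\mu)$.
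\end{lemma}
\begin{proof}
Let $z=x+iy$. The forms $\cE^{(z)}$ and $\cE^{(x)}$ have the same domain, and $T_t^{(x)}$ preserves positivity. By Ouhabaz's criterion \cite[Proposition~2.20 and Theorem~2.21]{O}, it suffices to show that $\Re\cE^{(z)}(f,g)\ge\cE^{(x)}(|f|,|g|)$ whenever $f\bar g\ge0$.

All integrands vanish on $\{fg=0\}$. On $\{fg\ne0\}$ we have $f/|f|=g/|g|$, and we may write
\[
Df=\frac f{|f|}\bigl(D|f|+i|f|\xi\bigr),\qquad Dg=\frac g{|g|}\bigl(D|g|+i|g|\xi'\bigr)
\]
with $H$-valued functions $\xi$ and $\xi'$. The chain rule, applied to $\Im(f\bar g)/(1+|f|^2+|g|^2)=0$, shows that $\xi=\xi'$. Substitution now gives
\[
\Re\cE^{(z)}(f,g)=\cE^{(x)}(|f|,|g|)+\frac12\int_{\{fg\ne0\}}|\xi-y(b-c)|_H^2\,|f||g|\,d\mu .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
If $A,B\in\cB_0$ are contained in $F$, then
\[
\varliminf_{t\to0}t\log\int_AT^F_t\bone_B\,d\mu\ge-\frac{\sd_F(A,B)^2}2 .
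\]
\end{lemma}
\begin{proof}
The entire function $\varphi_t(z)=\int_AT^{(z)}_t\bone_B\,d\mu$ satisfies $|\varphi_t(z)|\le\varphi_t(\Re z)$, by Lemma~\ref{lem:dom}. For $m\in\N$, the three-lines theorem on the strip $-m\le\Re z\le1$ gives
\[
\varphi_t(0)^{m+1}\le\varphi_t(1)^m\,\varphi_t(-m).
\]
For fixed $m$, the last factor is bounded as $t\to0$. By \eqref{eq:AH} on the space $F$, $t\log\varphi_t(0)$ tends to $-\sd_F(A,B)^2/2$. Hence $\varliminf_{t\to0}t\log\varphi_t(1)\ge-(1+1/m)\sd_F(A,B)^2/2$. Let $m\to\infty$.
\end{proof}

\subsection{Exhaustion of the distance}
Let $A,B\in\cB_0$, and take $\{F_k\}$ from Proposition~\ref{prop:tame}(i). After finitely many terms are discarded, $A\cap F_k$ and $B\cap F_k$ have positive measure. Put $d_k=\sd_{F_k}(A\cap F_k,B\cap F_k)$. Lemma~\ref{lem:local} and positivity give $\varliminf_{t\to0}t\log P_t(A,B)\ge-d_k^2/2$ for each $k$. The next lemma therefore completes the proof of Theorem~\ref{th:lower}.

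\begin{lemma}
We have $\inf_kd_k\le\sd(A,B)$.
\end{lemma}
\begin{proof}
Let $0<N<\inf_kd_k$. On the space $F_k$, choose $w_k$ separating $A\cap F_k$ from $B\cap F_k$ by $N$, and extend it by zero. A subsequence converges weakly in every $L^2(F_j,\mu)$ to a function $w$. It satisfies $0\le w\le N$, $w=0$ on $B$, and $w=N$ on $A$.

Let $f\in\D_{F_j,b}$. For $k\ge j$, Lemma~\ref{lem:mult} on $F_k$ shows that $w_kf$ belongs to
\[
\{g\in\D\mid|Dg|_H\le|f|+N|Df|_H\}.
\]
This set is convex and closed in $L^2(\mu)$, so it contains the weak limit $wf$. The converse part of Lemma~\ref{lem:mult} gives $w\in\D_0$. Thus $N\le\sd(A,B)$.
\end{proof}

\section{Proof of Theorems~\ref{th:shear} and~\ref{th:euclid}}
In Sections~5.1--5.3 we consider the shear with profile $W$, and a tilde marks objects on $\tilde E$. Proposition~\ref{prop:tame}(i), applied on $E$ with $\Theta=W^2$, provides a nest of sets $F_k=F_k^\circ$ on which $W^2$ satisfies \eqref{eq:tame}. The sets $F_k\times\R$ are then tame for the shear. The sets $F_k\times(-k,k)$ form a nest, because $\D\otimes C_c^\infty(\R)$ is dense in $\tilde\D$.

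\subsection{Sufficiency}
Assume that $\gamma(W)=0$. Let $A,B\subset E\times[-L,L]$, and let $w$ separate $A$ from $B$ by $N$. Replacing $w$ by $w\wedge(L+N-|x|)^+$, we may assume that $w$ vanishes for $x$ outside a bounded interval $I$. Then $(b,\tilde Dw)\le W\otimes\bone_I$. By Theorems~\ref{th:upper} and~\ref{th:lower}, it suffices to prove that $\tilde\gamma(W\otimes\bone_I)=0$.

Let $f\in\tilde\cC$ have norm one, and put $f_x=f(\cdot,x)$ and $m(x)=\|f_x\|_2^2$. Then
\[
\cH(f_x)\le\int_Ef_x^2|\log f_x^2|\,d\mu+1+m(x)^2,\qquad\int_\R m^2\,dx\le\sup m\le2\|\partial_xf\|_2\le3\tilde\cE^0(f)^{1/2}.
\]
Apply \eqref{eq:gamma} to $f_x$ with $\psi=W$ and $\gamma=\eps$, and integrate over $I$. This gives
\[
\int_{E\times I}Wf^2\,d\tilde\mu\le4\eps\,\tilde\cE^0(f)^{1/2}+\eps\tilde\cH(f)+\eps|I|+C,
\]
which proves that (i) implies (ii).

\subsection{Uniform tail estimates}
Fix $k$ for the moment. For $z\in\C$, let $\{S^z_t\}$ be the semigroup of the form $\cE^0(f,\bar g)-z\int_EWf\bar g\,d\mu$ on the complexification of $\D_{F_k}$, extended by zero as before. It is entire in $z$. For real $\alpha$,
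\[
\alpha\int_EW|f|^2\,d\mu\le\tfrac12\|Wf\|_2^2+\tfrac12\alpha^2\|f\|_2^2\le\cE^0(f,\bar f)+(C_k+\alpha^2/2)\|f\|_2^2 .
\]
Hence $\|S^z_t\|\le\exp\{C_kt+t(\Re z)^2/2\}$.

The Fourier transform in $x$ decomposes the shear form on $F_k\times\R$ into the forms $\cE^0(f,\bar g)+\int_E(\xi^2/2+i\xi W)f\bar g\,d\mu$, $\xi\in\R$. Thus $T_t^{F_k\times\R}$ is convolution in $x$ with the norm continuous, operator-valued kernel
\[
K^k_t(x)=\frac1{2\pi}\int_\R e^{ix\xi-t\xi^2/2}S_t^{-i\xi}\,d\xi .
\]
Each $K^k_t(x)$ preserves positivity because $T_t^{F_k\times\R}$ does, and $K^k_{t+s}=K^k_t*K^k_s$. Shifting the contour in the variable $z=-i\xi$ to $\Re z=x/(2t)$, we obtain
\begin{equation}\label{eq:gauss}
\|K^k_t(x)\|\le(2\pi t)^{-1/2}e^{C_kt-x^2/(4t)} .
\end{equation}
Fourier inversion and analytic continuation then give
\begin{equation}\label{eq:laplace}
\int_\R e^{zx}K^k_t(x)\,dx=e^{tz^2/2}S^z_t,\qquad z\in\C .
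\end{equation}

Let $\cU$ be the set of functions $g$ on $E$ with $0\le g\le1$ and $\int_Eg\,d\mu\le1$. For an interval $I$, define
\[
q^k_t(I)=\sup_{g,h\in\cU}\int_I(g,K^k_t(x)h)_\mu\,dx .
\]
The operator $\int_\R K_t^k\,dx=S^0_t$ is symmetric and Markovian, so it preserves $\cU$. Therefore $q^k_t(\R)\le1$, and
\begin{equation}\label{eq:sub}
q^k_t([ja,\infty))\le j\,q^k_{t/j}([a,\infty)),\qquad a>0,\ j\in\N .
\end{equation}
To see \eqref{eq:sub}, write $K^k_t$ as the $j$-fold convolution of $K^k_{t/j}$. If $x_1+\dots+x_j\ge ja$, then $x_i\ge a$ for some $i$. Integrating the other variables over $\R$ only replaces $g$ and $h$ by other elements of $\cU$.

For the rest of Sections~5.2 and~5.3, we assume (ii) of Theorem~\ref{th:shear}.

\begin{lemma}\label{lem:tail}
For every $a>0$, $\varlimsup_{t\to0}t\log\sup_kq^k_t([a,\infty))\le-a^2/2$.
\end{lemma}
\begin{proof}
We first prove the claim for $[a,2a]$ in place of $[a,\infty)$. If it fails, there are $\eps\in(0,a/2)$, times $t_n\le n^{-2}$, indices $k_n$, and $g_n,h_n\in\cU$ such that
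\[
\int_a^{2a}(g_n,K^{k_n}_{t_n}(x)h_n)_\mu\,dx\ge\pi_n:=\exp\Bigl(-\frac{(a-2\eps)^2}{2t_n}\Bigr).
\]
With $I=[a-\eps,2a]$ and $J=[-\eps,0]$, it follows that
\[
\bigl(2^{-n}g_n\otimes\bone_I,\ T^{F_{k_n}\times\R}_{t_n}(2^{-n}h_n\otimes\bone_J)\bigr)_{\tilde\mu}\ge4^{-n}\eps\pi_n .
\]
The measure $\tilde\mu$ has no atoms, so the bathtub principle applies. That is, if $0\le g\le1$ is integrable and $0\le\phi\in L^2(\tilde\mu)$, then some set $G\subset\{g>0\}$ satisfies $\tilde\mu(G)\le\int g\,d\tilde\mu$ and $\int_G\phi\,d\tilde\mu\ge\int g\phi\,d\tilde\mu$. Using this in each of the two arguments in turn, we find $A_n\subset E\times I$ and $B_n\subset E\times J$, of measure at most $2^{1-n}a$, with $P_{t_n}(A_n,B_n)\ge4^{-n}\eps\pi_n$.

The sets $A=\bigcup_nA_n$ and $B=\bigcup_nB_n$ have positive finite measure, and their distance is at least $a-\eps$. However, $\varliminf_nt_n\log P_{t_n}(A,B)\ge-(a-2\eps)^2/2$. This contradicts (ii).

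Now let $0<\theta<a^2/2$ and $Q_t=q^k_t([a,\infty))$. By the first part and \eqref{eq:sub}, there is $t_0$, independent of $k$, such that $Q_t\le e^{-\theta/t}+2Q_{t/2}$ for $t\le t_0$. For fixed $k$, \eqref{eq:gauss} shows that $2^nQ_{2^{-n}t}\to0$. Iteration gives $Q_t\le\sum_{n\ge0}2^ne^{-2^n\theta/t}$, which is at most $2e^{-\theta/t}$ for small $t$.
\end{proof}

\begin{lemma}\label{lem:moment}
For every $\beta\in\N$ there is $t_\beta>0$, independent of $k$, such that $(g,S^{\beta/t}_th)_\mu\le e^{3\beta/t}$ for $t\le t_\beta$ and $g,h\in\cU$.
\end{lemma}
\begin{proof}
Put $L=6\beta$. For all small $t$, Lemma~\ref{lem:tail} gives $q^k_t([j,\infty))\le e^{(1-j^2/2)/t}$ for $j=1,\dots,L$. Split the integral in \eqref{eq:laplace} at the points $1,2,\dots,L,2L,3L,\dots$, and use \eqref{eq:sub} beyond $L$. We get
\[
e^{\beta^2/(2t)}(g,S^{\beta/t}_th)_\mu\le e^{\beta/t}+\sum_{j=1}^{L-1}e^{(\beta(j+1)+1-j^2/2)/t}+\sum_{j=1}^\infty je^{j(2\beta L+1-L^2/2)/t}.
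\]
Here $\beta j-j^2/2\le\beta^2/2$ and $2\beta L+1-L^2/2<0$. For small $t$, the right-hand side is thus at most $(L+1)e^{(\beta^2/2+\beta+1)/t}$, and the claim follows.
\end{proof}

\subsection{Necessity}
Let $0\le f\in\D_{F_k,b}$ with $\|f\|_2=1$. Below, $C$ denotes absolute constants. Fix a nonnegative $\chi\in C_c^1((-1,1))$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. Put $f_j=f\chi(\log f-j)$ and $p_j=\|f_j\|_2^2$. Then
\begin{equation}\label{eq:pieces}
\sum_jf_j^2=f^2,\qquad\sum_j\cE^0(f_j)\le C\cE^0(f),\qquad\sum_j|j|p_j\le1+\tfrac12\cH(f).
\end{equation}
Also $f_j\le e^{j+1}$ and $f_j\le e^{1-j}f^2$, so $e^{-|j|-1}f_j\in\cU$.

Let $\beta\in\N$ and $t\le t_\beta$. The semigroup $\{S_s^{\beta/t}\}_{s>0}$ is self-adjoint. If $p_j>0$, Jensen's inequality for the spectral measure of $f_j$ and Lemma~\ref{lem:moment} give
\[
p_j\exp\Bigl\{\frac1{p_j}\Bigl(\beta\int_EWf_j^2\,d\mu-t\cE^0(f_j)\Bigr)\Bigr\}\le(f_j,S^{\beta/t}_tf_j)_\mu\le e^{2|j|+2+3\beta/t}.
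\]
Take logarithms, multiply by $p_j$, and sum over $j$. From \eqref{eq:pieces} and $-p_j\log p_j\le|j|p_j+e^{-|j|}$, we obtain
\[
\beta\int_EWf^2\,d\mu\le Ct\,\cE^0(f)+\frac{3\beta}t+\frac32\cH(f)+C .
\]
The choice $t=t_\beta\wedge(\beta/\cE^0(f))^{1/2}$ yields
\[
\int_EWf^2\,d\mu\le\frac{C+3}{\sqrt\beta}\,\cE^0(f)^{1/2}+\frac3{2\beta}\cH(f)+\frac C\beta+\frac3{t_\beta}.
\]
The constants do not depend on $k$, and $\beta$ is arbitrary. Hence $\gamma(W)=0$, which completes the proof of Theorem~\ref{th:shear}.

\subsection{The Euclidean case}
We use the trace inequality of Meyers and Ziemer \cite{MZ}. If $\psi\ge0$ and $\int_Q\psi\,dx\le Kr^{n-1}$ for every ball $Q$, where $r$ is the radius of $Q$, then
\[
\int_{\R^n}\psi|u|\,dx\le C_nK\int_{\R^n}|\nabla u|\,dx,\qquad u\in W^{1,1}(\R^n).
\]
Taking $u=f^2$ gives $\gamma(\psi)\le CK$, where $C$ depends only on $n$ and $\Sigma$. The device of flattening the weight on balls with a small sum of radii is also used by Feng and Zhao \cite{FZ} for drifts in $L^{n,\infty}$.

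\begin{proof}[Proof of Theorem~\ref{th:euclid}]
(i): Let $C_0$ bound $\Sigma$ and $\Sigma^{-1}$. By Lemma~\ref{lem:mult}, $\D_0$ consists of the bounded Lipschitz functions with $|\Sigma\nabla w|\le1$. Their Lipschitz constants are at most $C_0$.

Let $w$ separate $A$ from $B$ by $N$. If $A$ is bounded, we may assume that $w$ has compact support, by passing to $w\wedge(K-|x|/C_0)^+$ with $K$ large. In both cases of the theorem, $\psi=|b-c|\bone_{\{Dw\ne0\}}$ then belongs to $L^{n-1}+L^\infty$. Given $\eps>0$, write $\psi=\psi_1+\psi_2$, where $\psi_2$ is bounded, $\psi_1\ge0$, and $\int\psi_1^{n-1}\,dx\le\eps^n$.

Call an open ball $Q$ of radius $r$ \emph{bad} if $\int_Q\psi_1^{n-1}\,dx>\eps^{n-1}r$, and let $G$ be the union of the bad balls. Their radii are less than $\eps$. By Vitali's covering lemma, there are disjoint bad balls, with centres $x_i$ and radii $r_i$, whose fivefold dilates cover $G$. Disjointness gives $\sum_ir_i\le\eps$.

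If $Q$ is not bad, H\"older's inequality gives $\int_Q\psi_1\,dx\le C\eps r^{n-1}$. If $Q$ is bad, then $Q\subset G$. The trace inequality, applied to $\psi_1\bone_{\R^n\setminus G}$, therefore shows that
\[
\gamma(\psi\bone_{\R^n\setminus G})\le C\eps .
\]
Let $U$ be the union of the open intervals with centres $w(x_i)$ and lengths $10C_0r_i$, and define
\[
w_\eps(x)=\int_0^{w(x)}\bone_{\R\setminus U}(s)\,ds .
\]
Then $|Dw_\eps|\le|Dw|$, and $w_\eps$ separates $A$ from $B$ by some $N_\eps\ge N-10C_0\eps$. Since $w(G)\subset U$, the function $w_\eps$ is locally constant on $G$. Hence $\gamma((b-c,Dw_\eps))\le C\eps$. Apply Theorem~\ref{th:upper} to $w_\eps$, and let $\eps\to0$ and then $N\to\sd(A,B)$. Together with Theorem~\ref{th:lower}, this gives \eqref{eq:limit}.

(ii): Write $x=(y,x_n)$. The axis $\{y=0\}$ has zero capacity, so the sets $\{|y|>1/k,\ |x|<k\}$ form a nest for which Assumption~\ref{as:1} holds. We have $\int(b,\nabla f)f\,dx=0$ on $\cC$, which gives (C). For $n\ge4$, Hardy's inequality in the variable $y$ gives (A.2). The integrability of $|b|$ is clear.

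Take as base space the unit ball $\Omega$ of $\R^{n-1}$, with domain $H^1_0(\Omega)$, and let $W(y)=\beta/|y|$. Fix $f\in C_c^\infty(\Omega\setminus\{0\})$ of norm one, and put $f_j(y)=j^{(n-1)/2}f(jy)$. Both $\int Wf_j^2\,dy$ and $\cE^0(f_j)^{1/2}$ are positive multiples of $j$, while $\cH(f_j)=O(\log j)$. Thus $\gamma(W)>0$.

By Theorems~\ref{th:shear} and~\ref{th:lower}, the upper estimate fails on the cylinder $\Omega\times\R$ for some bounded $A$ and $B$. The cylinder is convex, so the distance between $A$ and $B$ is the same there as in $\R^n$. Tame sets of the cylinder are tame in $\R^n$ and have the same semigroups, so $P_t(A,B)$ is at least as large in $\R^n$. Hence \eqref{eq:limit} fails in $\R^n$.
\end{proof}

\section{Proof of the auxiliary propositions, and examples}
Part (i) of Proposition~\ref{prop:tame} is an analogue, for measurable nests, of the exhaustion of smooth measures by Kato class measures \cite{AM}.

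\begin{proof}[Proof of Proposition~\ref{prop:tame}]
(i): Choose $a_k>0$ such that $\psi=\sum_ka_k\bone_{E_k}\Theta$ is integrable. Let $\{G_\lambda\}$ be the resolvent of $\cE^0$, and put $U_{\lambda,m}=G_\lambda(\psi\wedge m)$. As $m\to\infty$, these functions increase to a limit $U_\lambda$ with $\|U_\lambda\|_1\le\|\psi\|_1/\lambda$. For $\lambda\ge1$ and $r>0$,
\[
\cE^0_1(U_{\lambda,m}\wedge r)\le\cE^0_\lambda(U_{\lambda,m},U_{\lambda,m}\wedge r)\le\int_E\psi\,(U_\lambda\wedge r)\,d\mu .
\]
Hence $U_\lambda\wedge r$ belongs to $\D$ and tends to $0$ in $\D$ as $\lambda\to\infty$. Choose $\lambda_n\ge1$ such that $e_n=(nU_{\lambda_n})\wedge1$ satisfies $\cE^0_1(e_n)\le4^{-n}$, and put
\[
F_k=E_k\cap\bigcap_{n\ge k}\{e_n<1\}.
\]
If $0\le f\in\D_{E_j,b}$ and $k\ge j$, then $(f-\|f\|_\infty\sum_{n\ge k}e_n)^+$ lies in $\D_{F_k}$, and it tends to $f$ in $\D$ as $k\to\infty$. So $\{F_k\}$ is a nest.

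Let $f\in\D_{F_k,b}$, $n\ge k$, $U=U_{\lambda_n,m}$ and $g=f^2/(U+1/n)$. The chain rule gives $(DU,Dg)_H\le|Df|_H^2$, and $U\le1/n$ on $F_k$. Therefore
\[
\frac n2\int_E(\psi\wedge m)f^2\,d\mu\le\int_E(\psi\wedge m)g\,d\mu=\cE^0_{\lambda_n}(U,g)\le\cE^0_{\lambda_n}(f).
\]
Let $m\to\infty$, and remove the boundedness of $f$ by truncation. Since $\psi\ge a_k\Theta$ on $F_k$ and $n\ge k$ is arbitrary, $F_k$ is tame. Finally, replace $F_k$ by $F_k^\circ$.

(ii): We have $\cE(f^+,f^-)=0$ on $\D_F$, so $T^F_t$ preserves positivity by the first Beurling--Deny criterion \cite[Theorem~2.6]{O}. Let $F\subset G$ be tame, $f\ge0$, and $v_t=T^F_tf-T^G_tf$. Then $v_t^+\in\D_F$, and $v_t^+\to0$ in $L^2(\mu)$ as $t\to0$. Moreover,
\[
\frac d{dt}\|v_t^+\|_2^2=-2\cE(v_t,v_t^+)=-2\cE(v_t^+,v_t^+)\le C\|v_t^+\|_2^2 .
\]
Thus $v_t\le0$.

Next let $F$ be tame, and let $\{F_k\}$ be a nest of tame sets. If $0\le f\in\D_F$ and $g_n\in\bigcup_k\D_{F_k}$ tend to $f$, then so do $g_n^+\wedge f$. Hence $\bigcup_k\D_{F\cap F_k}$ is dense in $\D_F$. By C\'ea's lemma, the resolvents of $\cE$ on $\D_{F\cap F_k}$ converge strongly to its resolvent on $\D_F$ outside a common sector. Cauchy's integral formula then gives $T_t^{F\cap F_k}\to T_t^F$ strongly. Consequently $\int_AT^F_t\bone_B\,d\mu\le\lim_k\int_AT^{F_k}_t\bone_B\,d\mu$, which proves (ii).

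(iii): Under (A.2), the same convergence argument applies with $F=E$ and the nest from (i).
\end{proof}

The proof of Proposition~\ref{prop:compare}(i) uses a gauge transformation. Logarithmic gauges were used for a similar purpose on $\R^n$ by Maz'ya and Verbitsky \cite{MV}.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
(i): Let $f\in\cC$, and let $\phi$ belong to $\cC$ or be a multiple of an element of $\D_0$. The functions $f_1=f\sin\phi$ and $f_2=f\cos\phi$ lie in $\cC$, and
\[
\cE(f_1,f_2)-\cE(f_2,f_1)=\int_E(b-c,D\phi)_Hf^2\,d\mu .
\]
By (A.2),
\[
\Bigl|\int_E(b-c,D\phi)_Hf^2\,d\mu\Bigr|\le\omega\bigl(\cE^0_l(f_1)+\cE^0_l(f_2)\bigr)=\omega\Bigl(\cE^0_l(f)+\frac12\int_Ef^2|D\phi|_H^2\,d\mu\Bigr).
\]
Take $\phi=\frac12\log(1+f^2/\eps)$, for which $D\phi=fDf/(f^2+\eps)$, and let $\eps\to0$. This gives the first claim. Taking $\phi=\alpha w$ and optimizing over $\alpha>0$, we obtain
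\begin{equation}\label{eq:gauge}
\Bigl|\int_E(b-c,Dw)_Hf^2\,d\mu\Bigr|\le\sqrt2\,\omega\,\cE^0_l(f)^{1/2}\|f\|_2,
\end{equation}
which gives the second.

(ii): Given $\gamma>0$, choose $K>0$ such that $\eps\lambda_\eps\le\gamma^2$ for $\eps\le\gamma/K$. For $\eps=\gamma/(\cE^0(f)^{1/2}+K)$, we have
\begin{equation}\label{eq:opt}
\eps\cE^0(f)+\lambda_\eps\le2\gamma\bigl(\cE^0(f)^{1/2}+K\bigr).
\end{equation}
The last term of \eqref{eq:HM} is at most $\eps'\cH(f)+C^2/\eps'$ for every $\eps'>0$.

(iii): For $\|f\|_2=1$, integrate Young's inequality
\begin{equation}\label{eq:young}
\lambda\psi f^2\le f^2\log^+f^2+e^{\lambda\psi}
\end{equation}
over $\{\psi>K\}$, and divide by $\lambda$.
\end{proof}

We end with two examples. The first shows that Theorem~\ref{th:main} is stronger than the result of \cite{HM} even when (A.2) holds.

\begin{example}
Let $E=\R$, $\mu=e^{-y^4}dy$, $Df=f'$, $b=\beta y^3$, $c=0$ and $V=0$. Integration by parts gives $4\int y^6f^2\,d\mu=\int(3y^2f^2+2y^3ff')\,d\mu$, and hence $\int y^6f^2\,d\mu\le C\cE^0_1(f)$. So (A.2) holds for small $\beta>0$. By Proposition~\ref{prop:compare}(iii), $\gamma(|b|)=0$, and \eqref{eq:limit} holds for all $A,B\in\cB_0$.

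On the other hand, let $f_j(y)=\varphi(y-j)e^{y^4/2}$, where $\varphi\in C_c^\infty(\R)$ and $\int\varphi^2\,dy=1$. Both $\int|b|f_j^2\,d\mu$ and $\cE^0(f_j)^{1/2}$ are of exact order $j^3$, whereas $\cH(f_j)^{1/2}=O(j^2)$. In view of \eqref{eq:opt}, condition (B.2$'$) fails.
\end{example}

\begin{example}
Let $\mu(E)<\infty$. By \eqref{eq:young}, each of the following conditions implies (C) and $\gamma(|b-c|_H)=0$, and hence \eqref{eq:limit}.
\begin{enumerate}
\item $e^{\delta\Theta}\in L^1(\mu)$ for some $\delta>0$.
\item $c=0$, $V=0$, and $b$ lies in the domain of the adjoint $D^*$, with $e^{\delta|D^*b|}\in L^1(\mu)$ for some $\delta>0$ and $e^{\lambda|b|_H}\in L^1(\mu)$ for all $\lambda>0$.
\end{enumerate}
Case (i) extends the corresponding statement of \cite[Example~5.5]{HM}, which requires a logarithmic Sobolev inequality and a lower bound on $\delta$.

For an instance of (ii), take an abstract Wiener space with orthonormal vectors $e_1,e_2\in H$ and corresponding Gaussian coordinates $x_1,x_2$. Let $b=|x_1|^pe_2$ with $1<p<2$, so that $D^*b=0$. Here (A.2) fails. Otherwise \eqref{eq:gauge} would extend to $w=\arctan x_2$ and $f^2=e^{jx_1-j^2/2}$, and would give $j^p=O(j)$ as $j\to\infty$.
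\end{example}

\end{document}
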